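\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\id}{\mathrm{id}}
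\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Flat units of $K$-theory]{Flat units of $K$-theory from abstract automorphism groups of strongly self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a strongly self-absorbing $C^*$-algebra $A \neq \C$, Dadarlat and Pennig identified the spectrum of the topological group $\Aut(A\otimes\K)$ with the positive units of $K$-theory with coefficients in $A$. We compute the spectrum of the underlying abstract group. If $A$ is stably finite, its delooping is the fiber of the real Dixmier--Douady classes. With finite coefficients the topology of the group can therefore be discarded. For the Jiang--Su algebra, the plus construction on the classifying space of the abstract group has homotopy group $\R/\Z$ in each positive even degree and no others. The universal coefficient theorem is not assumed.
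\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The twists of a cohomology theory with commutative ring spectrum $R$ are governed by the spectrum of units $gl_1(R)$. For complex $K$-theory, Dadarlat and Pennig \cite{DP2} realized this spectrum by automorphisms of $C^*$-algebras. Let $A\neq\C$ be strongly self-absorbing, for instance the Jiang--Su algebra $\JS$, a UHF-algebra of infinite type or the Cuntz algebra $\mathcal{O}_\infty$. Let $KU^A$ be the ring spectrum representing $X\mapsto K_*(C(X)\otimes A)$. The topological groups $G_A(\mathbf n)=\Aut((A\otimes\K)^{\otimes n})$ form an Eckmann--Hilton $\I$-group, and their classifying spaces determine a spectrum $\g_A$ with $\Omega^\infty\g_A\simeq B\Aut(A\otimes\K)$. The main result of \cite{DP2} is an equivalence
\begin{equation}\label{eq:DP}
 \g_A\simeq bgl_1(KU^A)_+ .
\end{equation}
The right hand side is the suspension of the spectrum of those units whose class in $K_0(A)$ is positive.

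The construction of $\g_A$ still makes sense if the point-norm topology is replaced by the discrete one. It then yields a spectrum $\g_A^\delta$, built only from composition and tensor products of automorphisms, and a map $\g_A^\delta\to\g_A$. How much of the unit spectrum does $\g_A^\delta$ see? The corresponding question is answered for homeomorphism groups by the Mather--Thurston theorem \cite{Thurston}, and for general linear groups of stable $C^*$-algebras by Suslin and Wodzicki \cite{SW}. For Lie groups it is the subject of a conjecture of Milnor \cite{Milnor}. For $A=\C$, a theorem of de la Harpe and McDuff \cite{HM} shows that $B\Aut(\K)^\delta$ has the homology of $K(\R/\Z,2)$, the fiber of $K(\Z,3)\to K(\R,3)$. Here and below, coefficient groups are discrete. We answer the question for all the algebras covered by \eqref{eq:DP}.

\begin{theorem}\label{thm:main}
Let $A\neq\C$ be a separable strongly self-absorbing $C^*$-algebra.
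\begin{enumerate}[{\rm (a)}]
\item The map $B\Aut(A\otimes\K)^\delta\to\Omega^\infty\g_A^\delta$ is acyclic. Thus the tensor product makes the plus construction $(B\Aut(A\otimes\K)^\delta)^+$ an infinite loop space.
\item If $A$ is stably finite with tracial state $\tau$, there is a fiber sequence of spectra
\[
 \g_A^\delta\longrightarrow bgl_1(KU^A)_+\overset{c}{\longrightarrow}\prod_{k\geq1}\Sigma^{2k+1}H\R ,
\]
where $c$ induces $\tau_*\colon K_0(A)\to\R$ on each $\pi_{2k+1}$, $k \geq 1$. If $A$ is purely infinite, the first map is an equivalence.
\item In both cases $B\Aut(A\otimes\K)^\delta\to BGL_1(KU^A)_+$ is an isomorphism on homology with coefficients in $\Z/n$, for every $n\geq1$.
\end{enumerate}
\end{theorem}

Part (b) determines $\g_A^\delta$, because a map to a rational spectrum is determined by its effect on homotopy groups. For $\JS$ and the UHF-algebras it says that the abstract group gives the positive units of a ring spectrum of flat $K$-theory (Corollary~\ref{cor:ring}). It also shows that a bundle with fiber $\JS\otimes\K$ over a finite complex is flat up to an acyclic map exactly when its class is torsion (Corollary~\ref{cor:flat}).

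The purely infinite case is the degenerate one in our argument. The substance lies in the stably finite case, where the trace obstructs the additive Eilenberg swindle. We proceed in three steps.
\begin{itemize}
\item Central sequences give homological stability for $G_A$ (Section~\ref{sec:stability}). This lets us tensor freely with further copies of $A$.
\item We compare the algebraic $K$-theory of unitary groups with Hermitian $K$-theory. It follows that the difference between algebraic and topological unitary $K$-theory is unchanged if we admit all Hilbert modules of finite tracial dimension (Section~\ref{sec:unitary}).
\item Such modules allow weighted infinite sums of tensor powers. These give a multiplicative swindle, which leaves only the topological $K$-theory of the larger category (Section~\ref{sec:main}). The real numbers in (b) are the dimensions of its objects.
\end{itemize}

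The equivalence \eqref{eq:DP} and the underlying Dixmier--Douady theory \cite{DP1} have been developed in several directions, with the topology retained: to twisted spectra \cite{HS}, to group actions \cite{BP,Kamikawa} and to crossed modules \cite{PT}. The closest work on homomorphisms from discrete groups is that of Meyer \cite{Meyer} and Gabe and Szab\'o \cite{GS}. They classify outer actions of torsion-free amenable groups on stable Kirchberg algebras by the associated bundles. We do not use these results, nor the classification of $C^*$-algebras.

Several of our tools have models elsewhere. Lemma~\ref{lem:mult} adapts \cite{HM}. The complex of tensor factors is an instance of the construction in \cite{RWW}, and its use is inspired by the equivariant absorption theorem of \cite{Szabo}. Definite and indefinite orthogonal groups were compared through configurations of points in \cite{BBD}. Our corona algebras are those of algebras with continuous scale \cite{Lin}, and the reduction to rank one is suggested by \cite{Jiang}. The form of the answer is that of Karoubi's secondary characteristic classes of flat bundles \cite{Karoubi}.

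\section{Preliminaries}

\subsection{Strongly self-absorbing algebras and the $\I$-group $G_A$}
From now on, groups and groupoids are discrete unless they carry the superscript $\tp$. Topological groups are replaced by their singular complexes when we form colimits or classifying spaces. We identify a groupoid with its nerve.

A \emph{homology equivalence} induces an isomorphism on integral homology. This can be tested with coefficients in fields. Consider a map of fibrations that is a homology equivalence on fibers. By the Serre spectral sequence, it is one on total spaces in either of two situations: it is a weak equivalence on the bases; or it is a homology equivalence on the bases and both fundamental groups act trivially on the homology of the fibers. We call this the \emph{comparison principle}.

Fix $A$ as in Theorem~\ref{thm:main}. We use the following facts.
\begin{enumerate}[({A}1)]
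\item $A$ is simple and nuclear, and $A\cong A^{\otimes\infty}$. There are unitaries $v_m\in A\otimes A$ with $v_m^*(1\otimes a)v_m\to a\otimes1$ for all $a$. Either $A$ is purely infinite, or it is stably finite with a unique tracial state $\tau$ \cite{TW}.
\item $A$ is $\JS$-stable \cite{Winter}. Hence it contains a unital copy of the dimension drop algebra $Z_{2^\infty,3^\infty}$ \cite{RW}, and $U_m(A)^\tp\to U_\infty(A)^\tp$ is a weak equivalence for all $m\geq1$ \cite{Jiang}.
\item $\Aut(A)^\tp$ is contractible \cite[Theorem 2.3]{DP1}.
\end{enumerate}
The letter $C$ denotes any algebra isomorphic to $A$. We put $C_n=A^{\otimes n}$. For a functor $F$ we write $F(C_\bullet)$ for the (homotopy) colimit of the $F(C_n)$ along $x\mapsto x\otimes1$. The group $\Pi=\colim_n\Aut(C_n)$ acts on this colimit.

Let $\I$ be the category of finite sets $\mathbf n$ and injections. Tensor products of automorphisms make $\mathbf n\mapsto BG_A(\mathbf n)$ a commutative $\I$-monoid, in either topology. The associated $\Gamma$-spaces \cite[Section 5.2]{Schlichtkrull} are special and connected. Their spectra are $\g_A^\delta$ and $\g_A$, so that $\Omega^\infty\g_A^\delta\simeq\hocolim_\I BG_A$. Injections between non-empty sets induce homotopy equivalences of the topological groups \cite[Theorem 4.5]{DP2}. The equivalence \eqref{eq:DP} is \cite[Theorems 3.6 and 4.6]{DP2}.

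\subsection{Soft modules}
Suppose that $A$ is stably finite. A countably generated Hilbert $C$-module has the form $E\cong\overline{a\,\ell^2(C)}$ with $a\in (C\otimes\K)_+$. Its \emph{dimension} is $\dim E=\lim_n(\tau\otimes\mathrm{Tr})(a^{1/n})$. The dimension is additive under countable direct sums and multiplicative under exterior tensor products. We call $E$ \emph{soft} if it has finite dimension and is not finitely generated, that is, if its algebra $\cK(E)$ of compact operators is non-unital. A soft module remains soft after adding, or tensoring with, a non-zero module of finite dimension.

The algebra $C$ has stable rank one \cite{Rordam2}. Its Cuntz semigroup is $V(C)\sqcup(0,\infty]$ by \cite{BT}, and it classifies countably generated Hilbert modules and their embeddings by \cite[Theorem 3]{CEI}. This gives the following statement.
\begin{enumerate}
\item[(S)] For every $t\in(0,\infty)$ there is exactly one soft module of dimension $t$, up to unitary isomorphism. It embeds isometrically into $C^N$ if $N>t$.
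\end{enumerate}
Fix soft $A$-modules $S_t$ of dimension $t$, and put $S_0=0$ and $S=S_1$. Note that
\begin{equation}\label{eq:soft}
 A\oplus S\cong S\oplus S .
\end{equation}

\subsection{Algebraic, unitary and Hermitian $K$-theory}
For a unital $C^*$-algebra $B$, consider the groupoids of finitely generated projective modules, of finitely generated Hilbert modules with unitaries, and of non-degenerate Hermitian forms on finitely generated projective modules. Group completion with respect to $\oplus$ gives connective spectra $K(B)$, $k(B)$ and $KQ(B)$. They are functorial for $*$-homomorphisms, unital or not.

For such a functor $F$ put $F^\tp(B)=|F(B^{\Delta^\bullet})|$, where $B^{\Delta^n}$ is the algebra of continuous maps $\Delta^n\to B$. Let $F^\rel$ be the cofiber of $F\to F^\tp$. It vanishes if $F$ is homotopy invariant. Since $GL_m(B^{\Delta^\bullet})$ and $U_m(B^{\Delta^\bullet})$ are singular complexes, $K^\tp$ and $k^\tp$ are the group completions of the corresponding topological groupoids. Both are connective topological $K$-theory. We need three results.
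\begin{enumerate}[({K}1)]
\item Non-connective algebraic $K$-theory takes extensions of $C^*$-algebras to fiber sequences. The corner embeddings $B\to M_n(B)$ induce one and the same isomorphism, also for non-unital $B$. For stable $B$ the map to topological $K$-theory is an equivalence \cite{SW}.
\item There is a natural fiber sequence $K(B)_{h\Z/2}\to GW(B)\to L(B)$, and $KQ(B)$ is the connective cover of $GW(B)$. The homotopy groups of $L(B)$ and the negative homotopy groups of $GW(B)$ are projective $L$-groups of $B$ \cite[Sections 6, 7 and Appendix A]{Schlichting}.
\item The projective $L$-groups of a complex $C^*$-algebra are naturally isomorphic to its topological $K$-groups; see \cite{LN}. In particular they are homotopy invariant.
\end{enumerate}

\section{Homological stability for $G_A$}\label{sec:stability}

\subsection{Unitary multipliers}
We write $M=M(C\otimes\K)$ for the algebra of adjointable operators on $\ell^2(C)$.

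\begin{lemma}\label{lem:mult}
The group $U=U(M)$ is acyclic.
\end{lemma}

\begin{proof}
Call a projection in $M$ \emph{large} if it is equivalent to $1$. By Kasparov's stabilization theorem, a projection that dominates a large one is large. Let $\mathcal S$ be the poset of projections $P$ for which $P$ and $1-P$ are large, with $P\prec P'$ if $P'-P$ is a large projection.

We show that $\mathcal S$ is contractible. Take elements $P_i=V_iV_i^*$, $1\leq i\leq r$, with isometries $V_i$. The entries in each row and each column of an element of $M$ tend to zero. So there is an infinite set of indices on which, for all $i$ and $j$, the norms of the off-diagonal entries of $V_i^*V_j$ have sum less than $1/(2r)$. Split this set into $2r$ infinite parts, and let $R_i,R_i'$ be isometries onto the corresponding submodules. The Gram matrix of the $2r$ isometries $V_iR_i$, $V_iR_i'$ is invertible. Hence every subfamily spans a complemented submodule, and enlarging the subfamily adds a large projection.

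Let $f(P_i)$ be the projection belonging to $\{V_jR_j : P_j\preceq P_i\}$, and let $Q$ be the one belonging to all $V_jR_j$. The primed isometries show that these projections lie in $\mathcal S$ and that $f(P_i)\prec P_i$. The map $f$ preserves the order and $f(P_i)\preceq Q$. So the inclusion of our finite subposet is null-homotopic.

The group $U$ acts transitively on the $p$-simplices of $\mathcal S$, with stabilizer $U^{p+2}$. This gives a spectral sequence $E^1_{pq}=H_q(U^{p+2})\Rightarrow H_{p+q}(U)$ with $E^2_{p0}=0$ for $p>0$. Let $q>0$ and assume that $H_j(U)=0$ for $0<j<q$. Then $H_q(U\times U)=H_q(U)^2$ maps onto $H_q(U)$, so $\iota(u)=u\oplus1$ is surjective on $H_q$. Put $\sigma(u)=u^{\oplus\infty}\oplus1$. Both $u\oplus\sigma(u)$ and $1\oplus\sigma(u)$ are conjugate to $\sigma(u)$. The K\"unneth formula gives $\sigma_*=\iota_*+\sigma_*$ on $H_q$, and hence $H_q(U)=0$.
\end{proof}

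\subsection{Tensor factors and central sequences}
Let $\Fac_p$ be the set of isomorphisms $\psi\colon C\to C\otimes A^{\otimes(p+1)}$ modulo $\psi\sim\Ad u\circ(\beta\otimes\id)\circ\psi$, where $u$ is unitary and $\beta\in\Aut(C)$. The face map $d_i$ moves the $i$-th copy of $A$ next to $C$ and applies any isomorphism $C\otimes A\to C$. This defines a semi-simplicial set, on which $\Out(C)$ acts by $\beta\cdot[\psi]=[\psi\beta^{-1}]$.

\begin{lemma}\label{lem:central}
For every countable subgroup $\Gamma\subset\Out(C)$ there are an acyclic semi-simplicial $\Gamma$-set $\Cen_\bullet$ and a $\Gamma$-map $\Cen_\bullet\to\Fac_\bullet$.
\end{lemma}

\begin{proof}
The group $\Out(C)$ acts on the central sequence algebra $F=(\ell^\infty(C)/c_0(C))\cap C'$. Since $C\cong A^{\otimes\infty}$, every separable subset of $F$ commutes with a unital copy of $A$ in $F$. So there is a countable $\Gamma$-invariant set $\Phi$ of unital homomorphisms $A\to F$ such that every finite subset of $\Phi$ commutes with some member of $\Phi$. Let $\Cen_p$ consist of the $(p+1)$-tuples of pairwise commuting members. Every finite subcomplex lies in a cone, so $\Cen_\bullet$ is acyclic.

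Choose a representative $\beta\in\Aut(C)$ for each element of $\Gamma$. For $\varphi\in\Phi$, represent $(\varphi\otimes\id)(v_m)$ by a sequence of unitaries in $C\otimes A$, with $v_m$ as in (A1). Take the $k(m)$-th term $w^\varphi_m$ of this sequence, where $k(m)$ is independent of $\varphi$ and grows sufficiently fast. Only countably many conditions are involved, so we can arrange that, as $m\to\infty$,
\begin{enumerate}[(i)]
\item $[w_m^\varphi,x\otimes1]\to0$ for $x\in C$;
\item $\dist\bigl((w_m^\varphi)^*(1\otimes a)w_m^\varphi,\,C\otimes1\bigr)\to0$ for $a\in A$;
\item $(\beta\otimes\id)(w_m^\varphi)-w_m^{\beta\varphi}\to0$ for the chosen $\beta$;
\item if $\varphi$ and $\varphi'$ commute, then $w_m^\varphi$ and $w_m^{\varphi'}$ commute asymptotically when placed in different $A$-legs of $C\otimes A\otimes A$.
\end{enumerate}
For $\sigma=(\varphi_0,\dots,\varphi_p)\in\Cen_p$, let $w_m^\sigma\in C\otimes A^{\otimes(p+1)}$ be the product of the $w_m^{\varphi_i}$, with the $i$-th one placed in the $i$-th leg. These unitaries satisfy (i) and (iii). By (iv) the order of the factors is asymptotically irrelevant. Hence $\dist((w_m^\sigma)^*yw_m^\sigma,C\otimes1)\to0$ if $y$ lies in a single leg, and therefore for all $y\in C\otimes A^{\otimes(p+1)}$.

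For $m_1<m_2<\cdots$ put $U_n^\sigma=w_{m_1}^\sigma\cdots w_{m_n}^\sigma$. The one-sided intertwining argument \cite[Proposition 2.3.5]{Rordam1} shows that
\[
 \psi^\sigma(x)=\lim_n U_n^\sigma(x\otimes1)(U_n^\sigma)^*
\]
exists and defines an isomorphism. The argument only requires that, from some $n$ on, $m_n$ is large in terms of the previous choices. So one sequence serves for all $\sigma$, and we may impose countably many further requirements of the same kind.

By (iii) we may require that $\sum_n\|w_{m_n}^{\beta\sigma}-(\beta\otimes\id)(w_{m_n}^\sigma)\|<\infty$. Then $U_n^{\beta\sigma}(\beta\otimes\id)(U_n^\sigma)^*$ converges to a unitary $u$, and $\psi^{\beta\sigma}=\Ad u\circ(\beta\otimes\id)\circ\psi^\sigma\circ\beta^{-1}$. Thus $\sigma\mapsto[\psi^\sigma]$ is equivariant.

Now let $\rho=d_i\sigma$ and $\varphi=\varphi_i$, keeping all unitaries in their original legs. By (iv) and (i) we may require that
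\[
 \sum_n\|w_{m_n}^\sigma-w_{m_n}^\varphi w_{m_n}^\rho\|<\infty
 \qquad\text{and}\qquad
 \sum_n\|[w_{m_{n+1}}^\varphi,U_n^\rho]\|<\infty .
\]
Then the unitaries $U_n^\sigma(U_n^\varphi U_n^\rho)^*$ have summable successive differences. If $u'$ is their limit, then $\psi^\sigma=\Ad u'\circ(\psi^\varphi\otimes\id)\circ\psi^\rho$. Computing $d_i$ with the isomorphism $(\psi^\varphi)^{-1}$ gives $d_i[\psi^\sigma]=[\psi^\rho]$.
\end{proof}

\begin{theorem}\label{thm:out}
The map $\Out(C)\to\Out(C\otimes A)$, $\beta\mapsto\beta\otimes\id$, is a homology equivalence.
\end{theorem}

\begin{proof}
Put $O=\Out(C)$. After identifying $C\otimes A$ with $C$, the map induces an endomorphism $s$ of $H_*(O)$, which does not depend on the identification. It is idempotent because $A\otimes A\cong A$.

If $\beta\otimes\id=\Ad u$ on $C\otimes A^{\otimes(p+1)}$, then $u$ commutes with the second factor. That factor has trivial center, so slice maps show that $u\in C\otimes1$. Hence the transitive action of $O$ on $\Fac_p$ has stabilizer $O$. We obtain a spectral sequence
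\[
 E^1_{pq}=H_q(O)\Longrightarrow H^O_{p+q}(\Fac_\bullet),
\]
in which each face map induces $s$. The composite $E^1_{0q}\to H_q^O(\Fac_\bullet)\to H_q(O)$ is $s$ as well.

Assume that $s=\id$ in degrees $j<q$. Then $E^2_{pj}=0$ for $p>0$ and $j<q$, so $E^1_{0q}$ maps onto $H_q^O(\Fac_\bullet)$. Every class in $H_q(O)$ comes from a countable subgroup $\Gamma$. It lifts to $H_q^O(\Fac_\bullet)$ by Lemma~\ref{lem:central}, since $H_q(\Gamma)=H^\Gamma_q(\Cen_\bullet)$. So $s$ is a surjective idempotent on $H_q(O)$, and hence the identity.
\end{proof}

\subsection{A resolution of the identity component}
Let $G(C)$ be the path component of the identity in $\Aut(C\otimes\K)$, and let $P=1\otimes e_{11}$. Define
\[
 T_p(C)=\{(\theta,u_0,\dots,u_p) : \theta\in G(C),\ u_i\in C\otimes\K,\ u_i^*u_i=\theta(P),\ u_iu_i^*=P\},
\]
with product $(\theta,u_i)(\theta',u_i')=(\theta\theta',u_i\theta(u_i'))$. The projection $T_0(C)\to G(C)$ is onto with kernel $U(C)$. It has continuous local sections, because close projections are continuously equivalent. The group $T_p(C)$ is its $(p+1)$-fold fiber product. So $BT_\bullet(C)$ is the \v{C}ech nerve of $BT_0(C)\to BG(C)$, and in either topology
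\begin{equation}\label{eq:cech}
 |BT_\bullet(C)|\simeq BG(C).
\end{equation}

\begin{lemma}\label{lem:T}
There is a split surjection $T_p(C)\to U(C)^p\rtimes\Aut(C)$ with kernel $U(M)$. It is a homology equivalence of discrete groups and a weak equivalence of topological groups.
\end{lemma}

\begin{proof}
The map $(w,\beta)\mapsto(\Ad w\circ(\beta\otimes\id),Pw^*)$ is an isomorphism $U(M)\rtimes\Aut(C)\to T_0(C)$, and a homeomorphism if $U(M)$ has the strict topology. Its inverse is given by
\[
 \beta=\Ad u_0\circ\theta|_{P(C\otimes\K)P},\qquad w^*=\sum_j(1\otimes e_{j1})\,u_0\,\theta(1\otimes e_{1j}).
\]
The coordinates $u_iu_0^*$ identify $T_p(C)$ with $U(C)^p\rtimes T_0(C)$, where $T_0(C)$ acts through $\beta$. Finally, $U(M)$ is strictly contractible, and it is acyclic by Lemma~\ref{lem:mult}.
\end{proof}

\begin{corollary}\label{cor:stab}
Tensoring with the identity of $A$, or of $A\otimes\K$, defines a homology equivalence $G(C)\to G(C\otimes A)$.
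\end{corollary}

\begin{proof}
The description of $T_0(C)$ gives an extension $1\to U(M)/\T\to G(C)\to\Out(C)\to1$. The classifying map $B(U(M)/\T)\to K(\T,2)$ has acyclic fiber $BU(M)$, so it is a homology equivalence. Automorphisms and stabilizations fix the scalars, and hence induce the identity on this homology. Now apply Theorem~\ref{thm:out} and the comparison principle.
\end{proof}

\section{Unitary $K$-theory}\label{sec:unitary}

\subsection{Definite and indefinite forms}
The following theorem makes the results of Suslin and Wodzicki available for unitary groups. The point of the proof is that configurations of negative subspaces are described by open conditions.

\begin{theorem}\label{thm:herm}
For unital $C^*$-algebras $B$ there is a natural equivalence $k^\rel(B)\simeq K^\rel(B)_{h\Z/2}$.
\end{theorem}

\begin{proof}
The construction $F\mapsto F^\rel$ is exact and commutes with homotopy orbits. By (K2) and (K3), $KQ^\rel\simeq(K^\rel)_{h\Z/2}$. It remains to show that the cofiber of the map $k\to KQ$, which includes the positive definite forms, is homotopy invariant.

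Let $\cQ(B)$ be the category of non-degenerate Hermitian forms and isometric embeddings with positive definite complement. It is Quillen's model \cite{Grayson} for the homotopy orbits of the positive definite forms acting on all forms by $\oplus$. So the cofiber is the group completion of $\cQ(B)$. By functional calculus each form is the sum of a positive and a negative definite form, and these are unique up to isomorphism. Hence the cofiber has $\pi_0=K_0(B)$. By the group completion theorem \cite{MS}, the identity component of its infinite loop space has homology $\colim_mH_*(\cQ_m(B))$, where $\cQ_m(B)$ is the component of the negative definite form $-B^m$. It therefore suffices to show that homotopic unital $*$-homomorphisms induce the same map on $H_*(\cQ_m)$.

A \emph{frame} in $V\in\cQ_m(B)$ is a map $x\colon B^m\to V$ with $\langle x,x\rangle=-1$ whose orthogonal complement is positive definite. Let $\Fr_p(V)$ be the set of tuples $(x_0,\dots,x_p)$ of frames for which the joint map $B^{m(p+1)}\to V$ is split injective. Let $\Gr_p(B)$ be the set of Hermitian block matrices $g=(g_{jl})_{0\leq j,l\leq p}$ over $M_m(B)$ such that, for every $i$,
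\[
 g_{ii}=-1\qquad\text{and}\qquad (g_{jl}+g_{ji}g_{il})_{j,l\neq i}\ \text{ is positive and invertible.}
\]
Both are semi-simplicial sets. The set $\Gr_p(B)$ is open among the Hermitian block matrices with diagonal $-1$.

If $g$ is the Gram matrix of $(x_0,\dots,x_p)$, the displayed matrix is the Gram matrix of the projections of the remaining $x_j$ to $x_i^\perp$. It follows that
\[
 \Fr_p(V)=\coprod_{g\in\Gr_p(B)}\hom_{\cQ}\bigl((B^{m(p+1)},g),V\bigr).
\]
Corepresentable functors have contractible homotopy colimits, so
\[
 \hocolim_V|\Fr_\bullet(V)|\simeq|\Gr_\bullet(B)|,
\]
naturally in $B$.

The projection of this homotopy colimit to $\cQ_m(B)$ is surjective on homology. Indeed, if $x$ is a frame in $V$, then $(\sqrt2\,x,1)$ is a frame in $V\oplus B^m$ that can be adjoined to every simplex of $\Fr_\bullet(V)$. Hence $\colim_n|\Fr_\bullet(V\oplus B^{mn})|$ is acyclic. So each class in $H_*(\cQ_m)$ lifts to the homology of $\hocolim_V|\Fr_\bullet(V\oplus B^{mn})|$ for some $n$. Push the lift forward along $V\mapsto V\oplus B^{mn}$. This functor receives a natural transformation from the identity, so we obtain a lift of the same class to $\hocolim_V|\Fr_\bullet(V)|$.

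It is now enough to prove homotopy invariance of $H_*(\Gr_\bullet)$. Realize $g\in\Gr_p$ by frames $x_j$ in $V$. Let $y_j=(\sqrt2\,x_j,\epsilon_j)$ be the frames in $V\oplus(B^m)^{p+1}$, where $\epsilon_j$ is the $j$-th inclusion. Their Gram matrix is $2g+1$. The Gram matrix $P_i(g)$ of $(x_0,\dots,x_i,y_i,\dots,y_p)$ lies in $\Gr_{p+1}$. For $g'\in\Gr_p$, let $P_i(g',g)$ be obtained from $P_i(g)$ by replacing $\langle x_j,x_l\rangle$ with $g'_{jl}$ for $j,l\leq i$. By openness it lies in $\Gr_{p+1}$ if $g'$ is close to $g$.

Let $\phi_t\colon B\to B'$ be a homotopy, and fix $t_0$ and a finite subcomplex of $\Gr_\bullet(B)$. For $t$ near $t_0$, the prism operator
\[
 g\mapsto\sum_i(-1)^iP_i\bigl(\phi_t(g),\phi_{t_0}(g)\bigr)
\]
is defined on this subcomplex. It is a chain homotopy between $g\mapsto\phi_t(g)$ and $g\mapsto2\phi_{t_0}(g)+1$. The latter map does not depend on $t$. So $(\phi_t)_*z$ is locally constant in $t$ for every homology class $z$.
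\end{proof}

\subsection{Modules of finite dimension}
Let $\cX(C)$ and $\cX^\tp(C)$ be the identity components of $\Omega^\infty k(C)$ and $\Omega^\infty k^\tp(C)$. If $A$ is stably finite, let $\cF(C)$ be the groupoid of countably generated Hilbert $C$-modules of finite dimension and unitaries. Let $\cW(C)$ and $\cW^\tp(C)$ be the identity components of its group completion, for the discrete and the norm topology on unitaries. If $A$ is purely infinite, let both be a point. We obtain a square, natural for isomorphisms and for $C\to C\otimes A$:
\begin{equation}\label{eq:square}
 \vcenter{\xymatrix{\cX(C)\ar[r]\ar[d]&\cW(C)\ar[d]\\ \cX^\tp(C)\ar[r]&\cW^\tp(C)}}
\end{equation}

\begin{theorem}\label{thm:square}
The square \eqref{eq:square} is homotopy cartesian. If $A$ is stably finite, then $\pi_n\cW^\tp(C_\bullet)$ is $\R$ for even $n\geq2$ and is zero otherwise. In these even degrees the lower map induces $\tau_*\colon K_0(A)\to\R$.
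\end{theorem}

\begin{proof}
Let $R(B)$ be the cofiber of the map from non-connective algebraic to topological $K$-theory. For unital $B$ we have $K^\rel(B)=\tau_{\geq1}R(B)$.

If $B$ is unital and properly infinite, then $R(B)=0$; compare \cite{CP}. Indeed, isometries $s_i$ with orthogonal ranges give maps $B\to B\otimes\K\to B$ with composite $b\mapsto s_1bs_1^*$. So $R(B)$ is a retract of $R(B\otimes\K)$, which vanishes by (K1). Together with Theorem~\ref{thm:herm}, this settles the purely infinite case.

Let $A$ be stably finite, and let $E$ be a soft module of dimension $2$ with $C$ as a summand. Write $\cL$ for its algebra of adjointable operators. By (S), every object of $\cF(C)$ is a summand of some $E^n$. So $\cF(C)$ is equivalent to the groupoid of finitely generated Hilbert $\cL$-modules, and the horizontal maps are induced by the corner embedding $C\to\cK(E)\to\cL$.

Since $E\oplus E\cong E\oplus C^2$, the algebra $\cL/\cK(E)$ is properly infinite. By (K1), $R(\cK(E))\to R(\cL)$ is an equivalence.

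Next, any two isometric embeddings $F\to F'$ of Hilbert modules induce the same map $\pi_*R(\cK(F))\to\pi_*R(\cK(F'))$. To see this, apply the matrix stability in (K1) to their direct sum $F^2\to F'^2$. In the chain $C\subset E\subset C^3\subset E^3$, the composites $C\to C^3$ and $E\to E^3$ therefore induce isomorphisms. Hence so does $C\to E$.

Thus $K^\rel(C)\to K^\rel(\cL)$ is an equivalence. By Theorem~\ref{thm:herm}, so is $k^\rel(C)\to k^\rel(\cL)$. The maps $k\to k^\tp$ are isomorphisms on $\pi_0$, so \eqref{eq:square} is cartesian.

By (S), the dimension is an isomorphism $K_0(\cL)\to\R$, and it extends $\tau_*$. By Bott periodicity it remains to show that the topological $K_1$-group vanishes in the colimit. Let $u$ be a unitary on $F\in\cF(C)$, and put $v=(u^{2^n})_{n\geq0}\in\prod_n\cL(F)$. Let $\rho_t$ be the representation of this product on $\bigoplus_{n\geq0}F\otimes S_{t2^{-n}}$. Then
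\[
 \rho_1\cong\rho_{1/2}\oplus\rho_{1/2}\qquad\text{and}\qquad\rho_1(v)=(u\otimes1_S)\oplus\rho_{1/2}(v^2).
\]
The first relation gives $[\rho_1(v)]=[\rho_{1/2}(v^2)]$, and the second then gives $[u\otimes1_S]=0$. By \eqref{eq:soft}, $[u\otimes1_A]=0$.
\end{proof}

\subsection{Reduction to rank one}
The resolution \eqref{eq:cech} involves $U(C)$, whereas $K$-theory involves $U_\infty(C)$. We compare the two, first in the presence of matrix tensor factors.

For a unital $C^*$-algebra $B$, let $N_m(B)$ denote one of two groups: the identity component $U_m^0(B)$, or the group $\Omega_cU_m(B)$ of continuous maps $[0,1]\to U_m(B)$ that equal $1$ near the endpoints. In both cases permutation matrices act trivially on homology, since they act by inner automorphisms on each finitely generated subgroup. In the second case this is seen by connecting the matrix to $1$ outside the common support of the generators.

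\begin{lemma}\label{lem:matrix}
For $n\geq2$, the map $\colim_kN_1(B\otimes M_{n^k})\to\colim_kN_\infty(B\otimes M_{n^k})$ is a homology equivalence.
\end{lemma}

\begin{proof}
Use field coefficients, fix $q>0$ and write $N_m=N_m(B)$. For $z\in H_q(N_m)$, take the component of its $r$-fold coproduct in $\widetilde H_*(N_m)^{\otimes r}$. Let $z_r\in H_q(N_{mr})$ be the image of this component under block sum. It vanishes for $r>q$. By the K\"unneth formula and permutation invariance, the map $g\mapsto g\otimes1_d$ sends $z$ to
\[
 \sum_{r=1}^q\binom dr z_r\in H_q(N_{md}).
\]
For $d\geq mq$ this class comes from $N_d=N_1(B\otimes M_d)$.

Now suppose that $z\in H_q(N_1)$ vanishes in $H_q(N_m)$. By naturality, $z_r$ vanishes in $H_q(N_{mr})$. So the image of $z$ in $H_q(N_d)$ is zero for $d\geq mq$. These two observations, applied to each $B\otimes M_{n^k}$, give surjectivity and injectivity.
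\end{proof}

\begin{theorem}\label{thm:rank}
The $\Pi$-equivariant map $BU(C_\bullet)\to\cX(C_\bullet)$ is a homology equivalence.
\end{theorem}

\begin{proof}
By the group completion theorem it suffices to treat $U(C_\bullet)\to U_\infty(C_\bullet)$. Consider the continuous maps $[0,1]\to U_m(C\otimes M_{2^k}\otimes M_{3^k})$ that are constant near the endpoints, with value in $U_m(C\otimes M_{2^k}\otimes1)$ at $0$ and in $U_m(C\otimes1\otimes M_{3^k})$ at $1$. Let $V_m(C)$ be the colimit over $k$ of these groups.

By (A2), the stabilization map factors as $U_m(C)\to V_m(C)\to U_m(C\otimes A)$, compatibly in $m$. So it is enough to show that $V_1(C)\to V_\infty(C)$ is a homology equivalence. Evaluation at the endpoints gives an extension
\[
 1\to J_m\to V_m(C)\to Q_m\to1,\qquad J_m=\colim_k\Omega_cU_m(C\otimes M_{6^k}).
\]
The map $J_1\to J_\infty$ is a homology equivalence by Lemma~\ref{lem:matrix}.

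The group $Q_m$ contains $\colim_kU^0_m(C\otimes M_{2^k})\times U^0_m(C\otimes M_{3^k})$ as a normal subgroup. By (A2), the quotient is the group of pairs in $K_1(C)[\frac12]\times K_1(C)[\frac13]$ that agree in $K_1(C)[\frac16]$. This does not depend on $m$. So $Q_1\to Q_\infty$ is a homology equivalence, by Lemma~\ref{lem:matrix} and the comparison principle.

Finally, an element of $V_m(C)$ is conjugate by a permutation matrix to one that commutes with $J_m$. Hence $V_\infty(C)$ acts trivially on $H_*(J_\infty)$, and so $V_1(C)$ acts trivially on $H_*(J_1)\cong H_*(J_\infty)$. The comparison principle finishes the proof.
\end{proof}

\section{Abstract automorphism groups and $gl_1(KU^A)$}\label{sec:main}

\subsection{A multiplicative swindle}
For $p\geq0$ and $t>0$, let $\cM_p^t$ be the groupoid of tuples $z=(C;E_1,\dots,E_p)$, where $C\cong A$ and the $E_i$ are soft $C$-modules of dimension $t$. A morphism is an isomorphism of algebras together with unitaries covering it. This groupoid is connected by (S). If $A$ is purely infinite, we consider only $p=0$.

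Put $\cM_p=\cM_p^1$, so that $\cM_0\simeq B\Aut(A)$. We abbreviate $z=(C;E)$ and apply each operation on $E$ to all the $E_i$. Define
\[
 e(z)=(C\otimes A;\,E\otimes S).
\]

The natural isomorphisms below follow from one observation. Consider a functor of the form
\[
 z\mapsto\Bigl(C_z\otimes D;\ \bigoplus\nolimits_jE_j(z)\otimes D_j\Bigr),
\]
with a fixed algebra $D\cong A$ and fixed soft $D$-modules $D_j$. By (S), it depends on $D$ and the $D_j$ only through the numbers $\dim D_j$, up to natural isomorphism. For example, $e\circ e\cong e$.

\begin{lemma}\label{lem:swindle}
The functor $e$ is zero on the reduced homology of $\cM_p^t$, with coefficients in any field.
\end{lemma}

\begin{proof}
Tensoring with $S_{1/t}$ and with $S_t$ factors $e$ through the corresponding functor on $\cM_p$. So let $t=1$. Fix $q>0$ and assume that $e_*=0$ in positive degrees below $q$. All induced maps are now taken on $H_q$.

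Suppose that $T\colon\cM_p^{\times r}\to\cM_p$ satisfies $T\circ(e\times\dots\times e)\cong T$. Let $T_i$ be its restriction to the $i$-th variable. The mixed K\"unneth terms are killed by $e\times\dots\times e$. So for all endofunctors $f_i$ of $\cM_p$,
\begin{equation}\label{eq:kunneth}
 \bigl(T\circ(f_1,\dots,f_r)\bigr)_*=\sum_i(T_i)_*(f_i)_* .
\end{equation}
This applies to $T(z_1,\dots,z_r)=e(z_1\otimes\dots\otimes z_r)$, for which $T_i\cong e$.

For $p=0$, the functor $\sigma(C)=C^{\otimes\infty}\otimes A$ satisfies $\sigma(C)\cong e(C\otimes\sigma(C))$ and $e\circ\sigma\cong\sigma$. Hence $\sigma_*=e_*+\sigma_*$ and $e_*=0$. This proves the lemma for $p=0$.

Let $p>0$. For rational $t\in[0,1]$, let $h_t$ be the map on $H_q$ induced by
\[
 z\mapsto(C\otimes A;\ E\otimes S_t\oplus C\otimes S_{1-t}).
\]
We have $h_sh_t=h_{st}$ and $h_1=e_*$. Moreover $h_0=0$ by the case $p=0$. We claim that
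\begin{equation}\label{eq:poly}
 \sum_{J\subset\{0,\dots,q\}}(-1)^{|J|}\,h_{(j+|J|)/n}=0\qquad\text{for }0\leq j\leq n-q-1 .
\end{equation}

Let $\mathcal N$ be the groupoid of objects $z\in\cM_p$ together with $p$-tuples $F_0,\dots,F_q$ of soft $C\otimes A$-modules of dimension $1/n$. Its morphisms act as the identity on the factor $A$. The projection $\mathcal N\to\cM_p$ is a fibration whose fiber is a product of $q+1$ connected spaces. Each factor has the fiberwise basepoint $C\otimes S_{1/n}$. Let $r_J$ be the retraction that replaces $F_l$ by the basepoint for all $l\notin J$. The operator $\sum_J(-1)^{|J|}(r_J)_*$ factors through the homology of the fiberwise smash product relative to its section. The smash product is $q$-connected, so this operator vanishes on $H_q$. Precompose it with the section $F_l=E\otimes S_{1/n}$, and postcompose with
\[
 (z,F_0,\dots,F_q)\mapsto\bigl(C\otimes A;\ E\otimes S_{j/n}\oplus F_0\oplus\dots\oplus F_q\oplus C\otimes S_{1-(j+q+1)/n}\bigr).
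\]
The result is \eqref{eq:poly}.

Suppose that the field has characteristic $\ell>0$, and take $n=\ell^r>q$. By \eqref{eq:poly}, the $n$-th difference of $j\mapsto h_{j/n}$ vanishes. Modulo $\ell$ this difference is $h_1-h_0$. Hence $e_*=0$.

In characteristic zero, \eqref{eq:poly} says that $h_t$ is a polynomial of degree at most $q$ in $t$. Write $h_t=\sum_{d=1}^qt^d\epsilon_d$. The relation $h_sh_t=h_{st}$ shows that the $\epsilon_d$ are orthogonal idempotents, and their sum is $e_*$. Fix $d$ and put $N=2^d$. Define
\begin{align*}
 \mu(z,z')&=\bigl(C\otimes C'\otimes A;\ (E\otimes C'\oplus C\otimes E')\otimes S_{1/2}\bigr),\\
 F(z)&=\Bigl(C^{\otimes\infty}\otimes A;\ \bigoplus_{n\geq0}E^{(n)}\otimes S_{2^{-n-1}}\Bigr).
\end{align*}
Here the factors of $C^{\otimes\infty}$ are divided into blocks of sizes $1,N,N^2,\dots$. The module $E^{(n)}$ is the exterior tensor product of $E^{\otimes N^n}$ on the block of size $N^n$ with the standard module of rank one on all other factors. The direct sum is soft of dimension $1$.

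Splitting off the summand $n=0$, and using the observation above, we find
\[
 F(z)\cong\mu\bigl(z,F(z^{\otimes N})\bigr),\qquad F\circ e\cong F,\qquad\mu\circ(e\times e)\cong\mu .
\]
Both restrictions of $\mu$ induce $h_{1/2}$. By \eqref{eq:kunneth}, $z\mapsto e(z^{\otimes N})$ induces $Ne_*$. A second application of \eqref{eq:kunneth} gives
\[
 F_*=h_{1/2}+N\,h_{1/2}F_* .
\]
Compose with $\epsilon_d$ on the left. Since $\epsilon_dh_{1/2}=N^{-1}\epsilon_d$, we get $\epsilon_dF_*=N^{-1}\epsilon_d+\epsilon_dF_*$. Thus $\epsilon_d=0$ for every $d$, and $e_*=0$.
\end{proof}

\begin{corollary}\label{cor:acyclic}
The group $\Pi$ and the homotopy orbit spaces $(\cW(C_\bullet)^p)_{h\Pi}$ are acyclic.
\end{corollary}

\begin{proof}
The case $p=0$ of Lemma~\ref{lem:swindle} is the statement about $\Pi$. So we may assume that $A$ is stably finite. Put $\cW_p=(\cW(C)^p)_{h\Aut(C)}$, and let $s$ be its stabilization map. We show that $s^2$ is zero on reduced homology with field coefficients.

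Let $\cF_n(C)$ be the groupoid of soft modules of dimension $n$. Then $\cM_p^n\simeq(\cF_n(C)^p)_{h\Aut(C)}$, and $E\mapsto[E]-n[C]$ defines a map $\lambda_n\colon\cM^n_p\to\cW_p$. By \eqref{eq:soft}, the maps $E\mapsto[E\otimes A]$ and $E\mapsto[E\otimes S]$ into the group completion are homotopic, naturally in $(C;E)$. So $s\lambda_n\simeq\lambda_ne$, which is zero on reduced homology.

It remains to see that every class in the image of $s$ comes from some $\lambda_n$. The map $s$ factors through $(\cW(C\otimes A)^p)_{h\Aut(C)}$. The soft module $C\otimes S$ is $\Aut(C)$-invariant, and its multiples are cofinal in $\cF(C\otimes A)$. By the group completion theorem, the maps $E\mapsto[E]-n[C\otimes S]$ give an equivariant homology equivalence from the telescope of the $\cF_n(C\otimes A)$ to $\cW(C\otimes A)$. By \eqref{eq:soft}, we may replace $[C\otimes S]$ with $[C\otimes A]$ in each of these maps, up to equivariant homotopy. They then induce maps that factor through the $\lambda_n$.
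\end{proof}

\subsection{The spectrum $\g_A^\delta$}
We now abbreviate $\cX=\cX(C_\bullet)$, and likewise for the other corners of \eqref{eq:square}. Let $\cX^\fl$ be the homotopy fiber of $\cX^\tp\to\cW^\tp$. It is an infinite loop space, and it is connected because $\cW^\tp$ is simply connected. By Theorem~\ref{thm:square} it is also the fiber of $\cX\to\cW$.

\begin{lemma}\label{lem:fiber}
The maps $(\cX^\fl)^p\to(\cX^p)_{h\Pi}$ are homology equivalences.
\end{lemma}

\begin{proof}
The fibration $(\cX^p)_{h\Pi}\to(\cW^p)_{h\Pi}$ has fiber $(\cX^\fl)^p$ and acyclic base. It is pulled back from $((\cW^\tp)^p)_{h\Pi}$, whose fundamental group is $\Pi$. So it suffices to show that $\Pi$ acts trivially on the homology of the fiber.

The group $\Pi$ acts trivially on $\pi_*\cX^\tp$ by (A3), and on $\pi_*\cW^\tp$ because it preserves dimensions. Hence it acts nilpotently on the homotopy groups of the simple space $(\cX^\fl)^p$, and therefore on each homology group \cite[II.5.4]{BK}. A nilpotent action of a perfect group is trivial.
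\end{proof}

\begin{theorem}\label{thm:identity}
The group $G=G(A)$ is perfect. The map $\Omega(BG^+)\to\Omega BG^\tp$ is equivalent to $\cX^\fl\to\cX^\tp$.
\end{theorem}

\begin{proof}
Put $Y_p=BT_p(C_\bullet)$. Let $Z_p$ be its localization with respect to integral homology \cite{Bousfield}. This localization is functorial and does not change simple spaces. Lemma~\ref{lem:T}, Theorem~\ref{thm:rank} and Lemma~\ref{lem:fiber} give homology equivalences
\begin{equation}\label{eq:zigzag}
 Y_p\longrightarrow(BU(C_\bullet)^p)_{h\Pi}\longrightarrow(\cX^p)_{h\Pi}\longleftarrow(\cX^\fl)^p .
\end{equation}
They commute with the $p$ projections, which on $Y_p$ are the restrictions to the edges $\{0,i\}$. So $Z_0\simeq*$, $Z_1\simeq\cX^\fl$, and these edges induce an equivalence $Z_p\to Z_1^p$.

Permutations of the vertices act on $T_p$. Hence the edges issuing from any other vertex also induce an equivalence. Using the vertex $p-1$, we see that the last face and the edge $\{p-1,p\}$ give an equivalence $Z_p\to Z_{p-1}\times Z_1$. By induction $Z_\bullet$ satisfies Segal's condition. Since $Z_1$ is connected, \cite[Proposition 1.5]{Segal} gives $Z_1\simeq\Omega|Z_\bullet|$. In particular $|Z_\bullet|$ is simply connected.

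By Corollary~\ref{cor:stab} and \eqref{eq:cech}, the composite $BG\to|Y_\bullet|\to|Z_\bullet|$ is a homology equivalence. So $G$ is perfect and $|Z_\bullet|\simeq BG^+$.

For the topological groups, Lemma~\ref{lem:T}, (A2) and (A3) give $Y_p^\tp\simeq(\cX^\tp)^p$. Hence $Y_1^\tp\simeq\Omega|Y_\bullet^\tp|\simeq\Omega BG^\tp$. Write $U=U(C_\bullet)$. The zigzag \eqref{eq:zigzag} for $p=1$ maps to the zigzag
\[
 Y_1^\tp\to B(U\rtimes\Pi)^\tp\leftarrow(BU^\tp)_{h\Pi}\to(\cX^\tp)_{h\Pi}\leftarrow\cX^\tp .
\]
All its arrows are homology equivalences, since $\Pi^\tp$ is weakly contractible and $\Pi$ is acyclic and acts trivially on $H_*(\cX^\tp)$. Localizing identifies $Z_1\to Y_1^\tp$ with $\cX^\fl\to\cX^\tp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\I_{\geq1}\subset\I$ be the full subcategory of non-empty sets. It is contractible, by the transformations $\mathbf n\to\mathbf n\sqcup\mathbf1\leftarrow\mathbf1$, and it is therefore homotopy cofinal.

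Let $G_A^0(\mathbf n)\cong G(C_n)$ be the identity components. By Corollary~\ref{cor:stab}, all morphisms of $\I_{\geq1}$ induce homology equivalences between them. Hence $BG\to\hocolim_\I BG_A^0$ is a homology equivalence. The target is a connected $H$-space with $H_1=0$. So it is simply connected, and is a model for $BG^+$.

The diagram $\mathbf n\mapsto\pi_0G_A(\mathbf n)^\tp$ on $\I_{\geq1}$ consists of isomorphisms. So it is isomorphic to a constant diagram with value $\pi=K_0(A)^\times_+$. This gives a fiber sequence $BG^+\to\Omega^\infty\g_A^\delta\to B\pi$. It receives a map from $BG\to B\Aut(A\otimes\K)\to B\pi$, which is acyclic on the fibers. This proves (a).

(b) Let $\mathfrak f$ be the fiber of $\g_A^\delta\to\g_A$. The map is an isomorphism on $\pi_0$ and $\pi_1$, so $\mathfrak f$ is connected and $\Omega^\infty\mathfrak f$ is the fiber of $BG^+\to BG^\tp$. By Theorem~\ref{thm:identity}, $\pi_n\mathfrak f\cong\pi_n\cW^\tp$. The boundary map $\pi_{n+1}\g_A\to\pi_n\mathfrak f$ corresponds, up to sign, to $\pi_n\cX^\tp\to\pi_n\cW^\tp$.

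If $A$ is purely infinite, $\mathfrak f$ is therefore zero. Otherwise Theorem~\ref{thm:square} shows that $\mathfrak f$ is a rational spectrum with $\pi_{2k}\mathfrak f=\R$ for $k\geq1$ and no other homotopy groups, and that the boundary maps are $\tau_*$. Thus $\Sigma\mathfrak f\simeq\prod_{k\geq1}\Sigma^{2k+1}H\R$. Now use \eqref{eq:DP}.

(c) This follows from (a) and (b), since $\Omega^\infty\mathfrak f$ is connected and rational and so has the mod $n$ homology of a point.
\end{proof}

\subsection{Applications}
We again write $\delta$ for the discrete topology. The long exact sequence of Theorem~\ref{thm:main}(b) gives all the homotopy groups.

\begin{corollary}\label{cor:groups}
Let $A\neq\C$ be stably finite and strongly self-absorbing. Then $\pi_1\g_A^\delta=K_0(A)^\times_+$. For $k\geq1$ we have $\pi_{2k+1}\g_A^\delta\cong\ker\tau_*$ and an exact sequence
\[
 0\to\R/\tau_*K_0(A)\to\pi_{2k}\g_A^\delta\to K_1(A)\to0 .
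\]
In particular, the abstract group $\Aut(\JS\otimes\K)$ is perfect with Schur multiplier $\R/\Z$. Its rational homology is the symmetric algebra on one copy of $\R/\Q$ in each positive even degree.
\end{corollary}

Since $\tau_*K_0(A)$ is countable, the map $\g_A^\delta\to\g_A$ is an equivalence if and only if $A$ is purely infinite. For the standard stably finite examples, $\g_A^\delta$ is again a unit spectrum. Let $A$ be $\JS$ or a UHF-algebra of infinite type. The connective cover $ku^A$ of $KU^A$ is then a localization of $ku$ at a set of primes. Define the commutative ring spectrum of \emph{flat $K$-theory} as the pullback
\[
 ku^A_\fl=ku^A\times_{ku\wedge H\R}H\R
\]
of the Chern character and the unit map.

\begin{corollary}\label{cor:ring}
For these algebras, $\g_A^\delta\simeq bgl_1(ku^A_\fl)_+$.
\end{corollary}

\begin{proof}
The functor $gl_1$ preserves this pullback. The cofiber of $gl_1(H\R)\to gl_1(ku\wedge H\R)$ is $\prod_{k\geq1}\Sigma^{2k}H\R$. The map from $gl_1(ku^A)$ to this cofiber is the inclusion $K_0(A)\subset\R$ on each $\pi_{2k}$, $k\geq1$. A map to a rational spectrum is determined by its effect on homotopy groups. So, after suspension and restriction to positive units, this map agrees with $c$ up to an automorphism of the target.
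\end{proof}

Finally, let $A\neq\C$ be any stably finite strongly self-absorbing algebra. The components of $c$ assign classes $c_k(\mathcal A)\in H^{2k+1}(X;\R)$ to a bundle $\mathcal A\to X$ with fiber $A\otimes\K$. They are the rational Dixmier--Douady classes of \cite{DP1} followed by the trace. Call $\mathcal A$ \emph{flat} if its classifying map lifts to $B\Aut(A\otimes\K)^\delta$.

\begin{corollary}\label{cor:flat}
Let $X$ be a CW-complex. The classes $c_k(\mathcal A)$, $k\geq1$, all vanish if and only if $\mathcal A$ becomes flat after pullback along some acyclic map $X'\to X$. If $A=\JS$ and $X$ is finite, this happens if and only if $[\mathcal A]\in\g_\JS^0(X)$ has finite order.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(b), the classes vanish on flat bundles. An acyclic map is injective on cohomology, which gives one implication. Conversely, if the classes vanish, the classifying map lifts to $\Omega^\infty\g_A^\delta$. Let $X'\to X$ be the pullback of the acyclic map in Theorem~\ref{thm:main}(a). Then $\mathcal A$ is flat over $X'$.

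For $A=\JS$, the map $c$ is the rationalization of $\g_\JS$ followed by the change of coefficients $\Q\subset\R$. Over a finite complex its kernel is therefore the torsion subgroup.
\end{proof}

\end{document}
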